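\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\al}{\alpha}
\newcommand{\av}[1]{\langle #1 \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Burkholder's constant in the Tartar--M\"uller inequality]{Burkholder's martingale transform and the Tartar--M\"uller inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(a,b)$ be a separately convex function whose mixed derivative $F_{ab}$ is monotone in $b,$ and let $u,v$ be periodic Lipschitz functions on the plane. We obtain the following sharp form, for such $F,$ of M\"uller's theorem on diagonal matrices. If $|F_{ab}(a,0)|\leq 1$ for all $a,$ $1<p<\infty$ and $\frac1p+\frac1q=1,$ then
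\[
\int_{\T^2}F(\partial_1u,\partial_2v)\geq F(0,0)-(p^*-1)\|\partial_2u\|_p\|\partial_1v\|_q,
\]
where $p^*-1=\max\{p-1,\frac1{p-1}\}$ cannot be improved. If instead $|F_{ab}(a,0)-\tau|\leq1,$ the sharp constant is the $L^p$ norm of the martingale transform plus $\tau$ times the identity. We identify the Bellman function of the problem for an arbitrary penalty on the off-diagonal derivatives. This produces a family of quasiconvex functions of $2\times2$ matrices.
\end{abstract}
\maketitle

\section{{\bf Introduction}}\label{sec:intro}

Burkholder, \cite{Bu1}, found that the martingale transform $MT$ has norm $p^*-1$ on $L^p.$ The same number is the norm of $R_1^2-R_2^2,$ where $R_1,R_2$ are the planar Riesz transforms, by Nazarov and Volberg, \cite{NV}, and Geiss, Montgomery-Smith and Saksman, \cite{GMS}. The agreement persists under quadratic perturbations (Boros, Janakiraman and Volberg, \cite{BJV}, and Boros, Sz\'ekelyhidi and Volberg, \cite{BSV}) and under the linear perturbation $MT+\tau I$ (Ba\~nuelos and Os\c{e}kowski, \cite{BO}). In 2026 Agazzi et al., \cite{Ag}, after work of Guerra, \cite{Gu}, proved Iwaniec's conjecture that the Ahlfors--Beurling operator also has norm $p^*-1.$ Domelevo and Petermichl, \cite{DP}, then showed that its Bellman function is Burkholder's.

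Behind all of these results is one question: does every inequality for martingales with rank-one increments hold, with the same constant, for gradients of planar maps? This is Morrey's problem, \cite{Mo}, of whether rank-one convex functions of $2\times2$ matrices are quasiconvex. It is open, while for maps into $\R^3$ the answer is negative, \cite{Sv2}. The basic positive result was conjectured by Tartar, \cite{Ta}, and proven by M\"uller, \cite{Mu}. It says that a separately convex function of the two diagonal entries of a gradient obeys Jensen's inequality in the limit as the off-diagonal entries tend to zero. See \cite{LMM} for higher dimensions and \cite{HKL} for triangular matrices. These proofs rest on interpolation inequalities between Haar projections and Riesz transforms, which involve fractional powers and unspecified constants. A positive answer to Morrey's problem would give much more. The error in Jensen's inequality would be bilinear in the off-diagonal entries, with an exact constant.

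This brings us to our subject. We prove the exact inequality, in every $L^p,$ for all separately convex functions whose mixed derivative is monotone in one variable. In the other variable the mixed derivative may oscillate arbitrarily. Although neither a martingale nor a singular integral appears in the statement, the sharp constant is Burkholder's. We have not been able to remove the monotonicity assumption, and we do not solve Morrey's problem. What is missing is described in Section \ref{addendum}.

The simplest example, after smoothing, is Tartar's function $a_+b_+,$ which has a single corner. It is the restriction to diagonal matrices of one of \v{S}ver\'ak's quasiconvex functions, \cite{Sv1}, and it belongs with the separating functions treated in \cite{Gu} and announced in \cite{Ag}. If one adds up estimates for single corners, the constant obtained is the total variation of the mixed derivative. The point of the present paper is that the corners are mutually orthogonal, in the sense of martingale differences, so that only the supremum matters.

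Two ingredients are borrowed. The first is the $L^2$ projection of one component of the map onto the functions whose gradient lies in a convex set. This is the key step in \cite{Ag}, where the set is a disk. We use half-planes, for which the projection is the classical isotonic regression, \cite{BBBB}, and we use all parallel half-planes at once. The second is the martingale of Az\'ema and Yor, \cite{AY}.

\subsection{\bf Setting up the Bellman function}

Let $\T^n=\R^n/\Z^n,$ and let $\av{\cdot}$ denote the average over $\T^n.$ A {\em test function} is the sum of a linear function and a $\Z^n$-periodic Lipschitz function. Everything is real-valued. For two test functions $u,v$ on $\R^2$ we write
\[
\left(\begin{array}{cc} a& c\\ d& b\end{array}\right)=\left(\begin{array}{cc}\partial_1u&\partial_2u\\ \partial_1v&\partial_2v\end{array}\right),
\]
and we denote the averages of the four entries by $\bar a,\bar b,\bar c,\bar d.$ A continuous function $W$ on $2\times 2$ matrices is {\em quasiconvex} if $\av{W(a,b,c,d)}\geq W(\bar a,\bar b,\bar c,\bar d)$ for all such $u,v.$

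\begin{defi}
The class $\K$ consists of the functions $F\in C^2(\R^2)$ that are convex in each variable separately, and for which $b\mapsto F_{ab}(a,b)$ is non-increasing for every $a.$
\end{defi}

The class $\K$ is a convex cone. It contains every product $\Phi(a)\Theta(b)$ of non-negative convex $C^2$ functions with $\Phi$ non-increasing. It also contains the mollifications of
\begin{equation}\label{example}
m\,ab+\sum_j(t_j-a)_+\Theta_j(b),
\end{equation}
where $m,t_j\in\R$ and the $\Theta_j$ are any non-negative convex functions.

For $\tau\in\R$ put
\[
C_{p,\tau}:=\sup_{\vec\e}\|MT_{\vec\e}+\tau I\|_p=\sup\frac{\|\sum_{j=1}^N(\e_j+\tau)\Delta f_j\|_p}{\|f_N\|_p}.
\]
The last supremum runs over all signs $\e_j$ and all martingales $(f_j)$ with $f_0=0,$ and $\Delta f_j=f_j-f_{j-1}.$ By approximation it suffices to use {\em finite} martingales, i.e.\ martingales on finite probability spaces. By convexity, the numbers $\e_j$ may be allowed to range over $[-1,1].$ We have $C_{2,\tau}=1+|\tau|,$ and Burkholder's theorem, \cite{Bu1}, states that $C_{p,0}=p^*-1.$ The case $\tau=\pm1$ is due to Choi, \cite{Ch}.

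\begin{theorem}\label{mainresult}
Let $1<p<\infty,$ $\frac1p+\frac1q=1$ and $\tau\in\R.$ Let $u,v$ be test functions on $\R^2$ and let $F\in\K.$ If $|F_{ab}(t,\bar b)-\tau|\leq1$ for all $t\in\R,$ then
\begin{equation}\label{mainineq}
\av{F(a,b)}\geq F(\bar a,\bar b)-C_{p,\tau}\|c-\bar c\|_p\|d-\bar d\|_q,
\end{equation}
where $C_{p,\tau}$ is sharp. In particular, for $\tau=0$ the sharp constant is $p^*-1.$
\end{theorem}

Note that the mixed derivative needs to be bounded on one line only. The direction of monotonicity is immaterial: replace $F,u,v$ by $F(-a,-b),-u,-v.$ Interchanging $u$ with $v$ and $x_1$ with $x_2$ gives the corresponding statement when $F_{ab}$ is monotone in $a.$

Theorem \ref{mainresult} is one instance of a more general identity. Fix $\tau\in\R$ and a continuous function $V:\R^2\to\R,$ which we regard as a penalty on the off-diagonal entries. We define the Bellman function by
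\begin{multline*}
\B(z):=\inf_{F,u,v}\big\{\av{F(a,b)}-F(0,0)+\av{V(c,d)}:\\
F\in\K,\ |F_{ab}(\cdot,0)-\tau|\leq1,\ \bar a=\bar b=0,\ (\bar c,\bar d)=z\big\}.
\end{multline*}
The normalization $\bar a=\bar b=0$ costs nothing, because $\K$ is invariant under translations.

\begin{defi}
A function $\Psi:\R^2\to\R$ is {\em admissible} if both functions $\Psi(c,d)+(\tau\pm1)cd$ are convex.
\end{defi}

In that case $\Psi+m\,cd$ is convex whenever $|m-\tau|\leq1.$ For $\Psi\in C^2,$ admissibility is the Monge--Amp\`ere inequality
\[
\Psi_{cc}\geq0,\qquad\Psi_{dd}\geq0,\qquad\Psi_{cc}\Psi_{dd}\geq(|\Psi_{cd}+\tau|+1)^2.
\]

\begin{theorem}\label{bellman}
The Bellman function $\B$ is the greatest admissible minorant of $V.$ If $V$ has no admissible minorant, then $\B\equiv-\infty.$
\end{theorem}

\subsection{\bf Outline of the argument}

In Section \ref{candidate} we introduce a candidate $B$ for the Bellman function, defined through martingales, and check that it is the greatest admissible minorant of $V.$ Section \ref{filtration} is the core of the paper. There we attach to any test function a filtration for which the martingale transforms of its gradient, with constant multipliers, are again gradients. In Section \ref{identification} we prove that $B=\B.$ One inequality comes from this filtration, and the other from an explicit laminate. The main result and its consequences are in Section \ref{sectionmain}. In Section \ref{addendum} we discuss the monotonicity assumption.

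\subsection{\bf Properties of the Bellman function candidate}\label{candidate}

Let
\begin{equation}\label{defB}
B(z):=\inf\Big\{\E V(c_N,d_N)+\sum_{j=1}^Nm_j\,\E[\Delta c_j\Delta d_j]\Big\},
\end{equation}
where the infimum is over all $N\geq0,$ all numbers $m_j\in\{\tau-1,\tau+1\},$ and all finite $\R^2$-valued martingales $(c_j,d_j)$ with $(c_0,d_0)=z.$

\begin{lemma}\label{supermart}
Let $\Psi$ be admissible, let $(c_j,d_j)_{j=0}^N$ be a bounded martingale, and let $m_j$ be numbers with $|m_j-\tau|\leq1.$ Then
\[
\E\Psi(c_N,d_N)+\sum_{j=1}^Nm_j\,\E[\Delta c_j\Delta d_j]\geq\Psi(\E c_0,\E d_0).
\]
\end{lemma}

\begin{proof}
We have $\E[c_jd_j]-\E[c_{j-1}d_{j-1}]=\E[\Delta c_j\Delta d_j].$ So Jensen's inequality for $\Psi+m_jcd$ gives
\[
\E\Psi(c_j,d_j)+m_j\E[\Delta c_j\Delta d_j]\geq\E\Psi(c_{j-1},d_{j-1}).
\]
Summing over $j,$ we see that the left-hand side in the lemma is at least $\E\Psi(c_0,d_0).$ This is the assertion when $(c_0,d_0)$ is constant. As in (\ref{defB}), our martingales always start from a constant.
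\end{proof}

\begin{prop}\label{candidateprop}
Either $B$ is the greatest admissible minorant of $V,$ or there is no admissible minorant and $B\equiv-\infty.$
\end{prop}

\begin{proof}
Taking $N=0$ gives $B\leq V,$ and Lemma \ref{supermart} gives $B\geq\Psi$ for every admissible $\Psi\leq V.$

Let $z=\al^+z^++\al^-z^-,$ where $\al^\pm>0$ and $\al^++\al^-=1,$ and let $m=\tau\pm1.$ Take any two martingales starting at $z^+$ and $z^-,$ together with their sequences of multipliers. After inserting steps at which a martingale does not move, we may assume that the two sequences coincide. Now precede them by one step from $z$ to $z^\pm,$ with multiplier $m.$ Writing $\pi(c,d)=cd,$ we get
\[
B(z)\leq\al^+B(z^+)+\al^-B(z^-)+m\big[\al^+\pi(z^+)+\al^-\pi(z^-)-\pi(z)\big].
\]
So $B+m\pi$ is convex, with values in $[-\infty,\infty).$ Such a function is either finite everywhere or identically $-\infty.$
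\end{proof}

\section{\bf Constructing a martingale from a gradient}\label{filtration}

\subsection{\bf One variable}

Let $g$ be a Lipschitz function on $\R$ with $g(s+1)=g(s)+\bar a.$ For $t\geq\bar a$ put
\[
G_t(s)=\int_0^sg-\frac{ts^2}{2}.
\]
This is the sum of a periodic function and a concave polynomial of degree at most two. So it has a finite least concave majorant $\widehat G_t.$ We define
\[
\Lambda_t:=\widehat G_t-G_t\geq0,\qquad g_t:=g+\Lambda_t'.
\]

\begin{lemma}\label{onevariable}
The function $\Lambda_t$ is $1$-periodic, has minimum $0,$ and has a Lipschitz derivative. Moreover, the following hold.

(i) $g_t=g$ on $\{\Lambda_t=0\},$ $g_t'=t$ on $\{\Lambda_t>0\},$ and $g_t'\leq t$ almost everywhere. The Lipschitz constant of $g_t$ does not exceed that of $g.$

(ii) The sets $\{\Lambda_t>0\}$ decrease as $t$ increases, and are empty for $t\geq\|g'\|_\infty.$

(iii) If $\widetilde g$ is another such function and $|g-\widetilde g|\leq\eta,$ then $|g_t-\widetilde g_t|\leq\eta$ and $|\Lambda_t-\widetilde\Lambda_t|\leq2\eta.$
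\end{lemma}

\begin{proof}
The difference $G_t(s+1)-G_t(s)$ is affine in $s,$ so $\Lambda_t$ is periodic. Its minimum is $0$ by the minimality of $\widehat G_t.$ On each component of $\{\Lambda_t>0\},$ which is a bounded interval, $\widehat G_t$ is affine. At a zero of $\Lambda_t$ the concave function $\widehat G_t$ touches the differentiable function $G_t$ from above, so it is differentiable there, with the same derivative.

(i) We have $g_t(s)=\widehat G_t'(s)+ts.$ By what was just said, $g_t$ is obtained from $g$ by replacing it, on each component of $\{\Lambda_t>0\},$ with its chord, and this chord has slope $t.$ The Lipschitz bounds follow. The inequality $g_t'\leq t$ is the concavity of $\widehat G_t.$

(ii) We have $\Lambda_t(s)=0$ if and only if $G_t$ lies below its tangent line at $s.$ This property survives the addition of a concave quadratic. If $t\geq\|g'\|_\infty,$ then $G_t$ is itself concave.

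(iii) We use the min-max formula of isotonic regression,
\begin{equation}\label{minmax}
\widehat G_t'(s)=\inf_{r<s}\ \sup_{r'>s}\frac{G_t(r')-G_t(r)}{r'-r}.
\end{equation}
To check it, let $\ell$ be the tangent line of $\widehat G_t$ at $s.$ Then $G_t\leq\ell,$ with equality at some points $r_0\leq s\leq r_0'.$ For any $r<s,$ letting $r'\downarrow r_0'$ shows that the supremum is at least $\ell'.$ On the other hand, the supremum is at most $\ell'+(\ell(r)-G_t(r))/(s-r),$ which tends to $\ell'$ as $r\uparrow r_0.$

The quotient in (\ref{minmax}) is an average of $g(s)-ts,$ so it changes by at most $\eta$ when $g$ is replaced by $\widetilde g.$ This proves the first estimate. It follows that the periodic function $\Lambda_t-\widetilde\Lambda_t$ has derivative at most $2\eta$ in absolute value. It also vanishes somewhere, since $\Lambda_t$ and $\widetilde\Lambda_t$ both have minimum $0.$ This proves the second estimate.
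\end{proof}

\subsection{\bf Several variables}

Nothing in this section is special to the plane. Let $n\geq2,$ write $x=(x_1,x'),$ and let $u$ be a test function on $\R^n,$ with $a=\partial_1u$ and $\bar a=\av{a}.$ For $t\geq\bar a$ we apply the construction above to $g=u(\cdot,x'),$ for every $x'.$ This gives functions $\Lambda_t$ and $u_t=u+\partial_1\Lambda_t$ on $\R^n.$ Adding a constant to $g$ does not change $\Lambda_t,$ so $\Lambda_t$ is $\Z^n$-periodic. By Lemma \ref{onevariable}, both functions are Lipschitz. So $u_t$ is a test function, and $u_t-u$ is periodic.

Let $\Omega_t=\{\Lambda_t>0\},$ an open subset of $\T^n.$ By a {\em $t$-segment} we mean a component of the intersection of $\Omega_t$ with a circle $\{x'=\mbox{const}\}.$ Let $\F_t$ be the $\sigma$-algebra of those Borel subsets of $\T^n$ which contain every $t$-segment that they meet. By Lemma \ref{onevariable}(ii), $\F_t$ increases with $t.$ By Fubini's theorem, $\E(\cdot|\F_t)$ replaces a function by its average on each $t$-segment and leaves it unchanged off $\Omega_t.$

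\begin{prop}\label{gradientmartingale}
For every $t\geq\bar a$ we have $\nabla u_t=\E(\nabla u|\F_t).$
\end{prop}

\begin{proof}
For the derivative in $x_1$ this is Lemma \ref{onevariable}(i). Indeed, $\partial_1u_t$ is constant on each $t$-segment, $u_t=u$ at its endpoints, and $\partial_1u_t=\partial_1u$ almost everywhere off $\Omega_t.$

Now let $i\geq2.$ By Lemma \ref{onevariable}(iii), the map $x'\mapsto\Lambda_t(\cdot,x')$ is Lipschitz with values in the Hilbert space $H^1(\T).$ So for almost every $x'$ it has a partial derivative $\dot\Lambda\in H^1(\T)$ with respect to $x_i,$ and
\[
\partial_1\dot\Lambda=\partial_iu_t(\cdot,x')-\partial_iu(\cdot,x').
\]
Fix such an $x'.$ Convergence in $H^1(\T)$ implies uniform convergence, so $\dot\Lambda(x_1)$ is the classical derivative $\partial_i\Lambda_t(x_1,x')$ for {\em every} $x_1.$ Since $\Lambda_t\geq0,$ this derivative vanishes wherever $\Lambda_t$ does.

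This has two consequences. First, $\partial_1\dot\Lambda=0$ almost everywhere on the zero set of $\Lambda_t(\cdot,x'),$ so $\partial_iu_t=\partial_iu$ there. Second, $\partial_1\dot\Lambda$ has integral zero over each $t$-segment, so $\partial_iu_t$ and $\partial_iu$ have the same average over it.

It remains to see that $\partial_iu_t$ is constant on each $t$-segment. Any closed subinterval of the segment has a rectangular neighborhood inside $\Omega_t.$ On that neighborhood $\partial_1u_t=t,$ so $u_t-tx_1$ depends on $x'$ only.
\end{proof}

\subsection{\bf The Az\'ema--Yor transform}\label{AYsection}

Fix $L>\|a\|_\infty$ and $N\geq1,$ and put
\[
\delta=\frac{L-\bar a}{N},\qquad t_j=\bar a+j\delta,\qquad u^j=u_{t_j}\qquad(0\leq j\leq N).
\]
Then $u^N=u.$ Also $\partial_1u^0=\bar a$ almost everywhere, because $\partial_1u^0\leq\bar a$ and its average is $\bar a.$ Let $\nu(x)$ be the least $j$ for which $x\notin\Omega_{t_j},$ and set $a^*(x)=t_{\nu(x)}.$ For $h\in C^1(\R)$ we define the periodic Lipschitz function
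\[
w_h:=\sum_{j=1}^Nh'(t_j)(u^j-u^{j-1}).
\]
By Proposition \ref{gradientmartingale}, the whole gradient $\nabla w_h$ is a martingale transform of $\nabla u,$ with multipliers $h'(t_j).$ Its first component can be computed.

\begin{lemma}\label{AYlemma}
Almost everywhere we have $a\leq a^*$ and
\[
h(\bar a)+\partial_1w_h=h(a^*)+h'(a^*)(a-a^*)+o(1),
\]
where $o(1)$ tends to $0$ uniformly as $N\to\infty.$
\end{lemma}

\begin{proof}
At almost every point, $\partial_1u^j=t_j$ for $j<\nu$ and $\partial_1u^j=a\leq t_j$ for $j\geq\nu.$ If $\nu=0,$ then $a=a^*=\bar a$ and there is nothing to prove. Otherwise,
\[
\partial_1w_h=\sum_{j=1}^{\nu-1}h'(t_j)\delta+h'(t_\nu)(a-t_{\nu-1})=\sum_{j=1}^{\nu}h'(t_j)\delta+h'(a^*)(a-a^*).
\]
The last sum is a Riemann sum for $h(a^*)-h(\bar a),$ and $h'$ is uniformly continuous on $[\bar a,L].$
\end{proof}

\section{\bf The candidate is the Bellman function}\label{identification}

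\subsection{\bf The estimate $\B\geq B$}

The next lemma is the only place in this estimate where the hypotheses on $F$ are used.

\begin{lemma}\label{tangent}
Let $F\in\K$ and $\bar b\in\R.$ Put $\gamma(t)=F(t,\bar b)$ and $\kappa(t)=F_b(t,\bar b).$ Then for all real numbers $a\leq t$ and $b,$
\[
F(a,b)\geq\gamma(t)+\gamma'(t)(a-t)+\big[\kappa(t)+\kappa'(t)(a-t)\big](b-\bar b).
\]
\end{lemma}

\begin{proof}
Convexity in the first variable gives $F(a,b)\geq F(t,b)+F_a(t,b)(a-t).$ Here $F(t,\cdot)$ is convex, $F_a(t,\cdot)$ is concave, and $a-t\leq0.$ So the right-hand side is a convex function of $b,$ and it lies above its tangent line at $\bar b.$
\end{proof}

\begin{prop}\label{reduction}
Let $u$ be a test function on $\R^n,$ let $b\in L^\infty(\T^n)$ have average $\bar b,$ and let $F\in\K.$ With $\kappa$ as in Lemma \ref{tangent},
\[
\av{F(a,b)}\geq F(\bar a,\bar b)+\av{b\,\partial_1w_\kappa}-o(1)\qquad\mbox{as }N\to\infty.
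\]
\end{prop}

\begin{proof}
Use Lemma \ref{tangent} at each point with $t=a^*,$ and then Lemma \ref{AYlemma} with $h=\gamma$ and $h=\kappa.$ This gives
\[
F(a,b)\geq\gamma(\bar a)+\partial_1w_\gamma+\big[\kappa(\bar a)+\partial_1w_\kappa\big](b-\bar b)-o(1)
\]
almost everywhere. Now take averages, noting that $\partial_1w_\gamma,$ $\partial_1w_\kappa$ and $b-\bar b$ have average zero.
\end{proof}

We return to $n=2$ and $b=\partial_2v.$ In the notation of Section \ref{AYsection}, define
\[
c_j=\E(c|\F_{t_j}),\qquad d_j=\E(d|\F_{t_j}),\qquad m_j=\kappa'(t_j)=F_{ab}(t_j,\bar b).
\]
By Proposition \ref{gradientmartingale}, $\partial_2w_\kappa=\sum_{j=1}^Nm_j\Delta c_j.$ Since $w_\kappa$ is periodic, two integrations by parts give $\av{\partial_2v\,\partial_1w_\kappa}=\av{\partial_1v\,\partial_2w_\kappa}.$ Therefore
\begin{equation}\label{key}
\av{b\,\partial_1w_\kappa}=\Big\langle(d-\bar d)\sum_{j=1}^Nm_j\Delta c_j\Big\rangle=\sum_{j=1}^Nm_j\av{\Delta c_j\Delta d_j}.
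\end{equation}

The martingale $(c_j,d_j)$ need not be constant at time $0,$ so we add the initial value $(c_{-1},d_{-1})=(\bar c,\bar d).$ The new step has no covariance. Indeed, $\partial_1u^0=\bar a,$ so $c_0=\partial_2u^0$ depends on $x_2$ only, while $d=\partial_1v$ has average $\bar d$ on every horizontal circle. Hence
\begin{equation}\label{firststep}
\av{\Delta c_0\Delta d_0}=\av{(c_0-\bar c)(d-\bar d)}=0.
\end{equation}

\begin{prop}\label{lowerbound}
Let $u,v$ be test functions on $\R^2,$ let $F\in\K$ satisfy $|F_{ab}(\cdot,\bar b)-\tau|\leq1,$ and let $\Psi$ be admissible. Then
\[
\av{F(a,b)+\Psi(c,d)}\geq F(\bar a,\bar b)+\Psi(\bar c,\bar d).
\]
In particular, $\B\geq B.$
\end{prop}

\begin{proof}
Apply Lemma \ref{supermart} to $(c_j,d_j)_{j=-1}^N,$ with the multiplier $\tau$ at the step $j=0.$ In view of (\ref{key}) and (\ref{firststep}), it gives
\[
\av{\Psi(c,d)}+\av{b\,\partial_1w_\kappa}\geq\Psi(\bar c,\bar d).
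\]
Add this to Proposition \ref{reduction} and let $N\to\infty.$ If $B\not\equiv-\infty,$ then by Proposition \ref{candidateprop} we may take $\Psi=B\leq V.$ This proves the last claim.
\end{proof}

\subsection{\bf The estimate $\B\leq B$}

A {\em finite laminate} is a probability measure on $2\times2$ matrices that is obtained from a point mass by finitely many splittings. Each splitting replaces an atom, or a part of one, by two atoms with the same total mass and barycenter, whose difference has rank at most one. We use the following standard fact, see \cite[Section 3]{MS}. If $\lambda$ is a finite laminate with barycenter $A,$ then there are pairs of test functions whose gradients are uniformly bounded, have average $A,$ and have distributions converging weakly to $\lambda.$

\begin{prop}\label{upperbound}
$\B\leq B.$
\end{prop}

\begin{proof}
Take a finite martingale $(c_j,d_j)_{j=0}^N$ starting at $z,$ and multipliers $m_j=\tau\pm1.$ We may assume that $N\geq1$ and that at every step each atom splits into at most two. Indeed, a step can be broken into several such steps with the same multiplier. By orthogonality this does not change the sum in (\ref{defB}).

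\medskip
{\em The function $F.$} Let $R$ be large compared with all the increments of the martingale. Put $\sigma_j=m_{j+1}-m_j$ for $1\leq j<N,$ and
\[
s_j=-R^{2(N-j)}\quad(0\leq j\leq N),\qquad\al_j=Rs_j\quad(1\leq j\leq N).
\]
Then $s_{j-1}=R\al_j<\al_j<s_j.$ Let $\beta_0=0,$ and for $1\leq j<N$ let $\beta_j=\pm R^j,$ with the sign chosen so that $\sigma_j\beta_j\leq0.$ Define
\[
F(a,b)=m_N\,ab+\sum_{j=1}^{N-1}(s_j-a)_+\big(\sigma_j(b-\beta_j)\big)_+.
\]
This has the form (\ref{example}). Consider the intervals
\[
I_j=\{b:\ \sigma_i(b-\beta_i)\geq0\mbox{ for }j\leq i<N\}.
\]
The interval $I_j$ contains $[-R^j,R^j],$ and for $j<N$ it also contains $-R\beta_j.$ We will use two properties of $F.$

(a) On $[s_{j-1},s_j]\times I_j$ it is affine in each variable, with mixed derivative $m_N-\sum_{i\geq j}\sigma_i=m_j.$

(b) For $1\leq j<N$ it is affine on the horizontal segment $[s_{j-1},s_{j+1}]\times\{\beta_j\},$ because the $j$-th term of the sum vanishes there.

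On the strip $|b|<R$ the mixed derivative of $F$ takes only the values $m_1,\dots,m_N.$ So the mollifications of $F$ at small scales belong to $\K$ and satisfy $|F_{ab}(\cdot,0)-\tau|\leq1.$ They converge to $F$ locally uniformly. Consequently
\begin{equation}\label{lamtest}
\B(z)\leq\int\big[F(a,b)+V(c,d)\big]d\lambda-F(\al_1,0)
\end{equation}
for every finite laminate $\lambda$ whose barycenter has $(a,b)=(\al_1,0)$ and $(c,d)=z.$

\medskip
{\em The laminate.} We build $\lambda$ in $N$ stages, following the martingale. Some of the mass is set aside along the way and is never split again. At the start of stage $j,$ the remaining mass has $(a,b)=(\al_j,\beta_{j-1})$ and $(c,d)=(c_{j-1},d_{j-1}).$ Stage $j$ consists of three splittings, of which stage $N$ uses only the first.

(1) On a given atom the martingale moves by $\theta(\xi,\zeta),$ where $(\xi,\zeta)$ is a fixed vector and $\theta$ takes at most two values and has mean zero. We move the matrix by
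\[
\theta\left(\begin{array}{cc}\xi&\xi\\ \zeta&\zeta\end{array}\right),
\]
which has rank at most one. For large $R$ the point $(a,b)$ stays in $[2\al_j,s_j]\times[-R^j,R^j].$ By (a), the average of $F$ over this atom changes by $m_j$ times the average of $\Delta c_j\Delta d_j$ over it.

(2) We split the entry $b$ into the values $\beta_j$ and $-R\beta_j,$ and set aside the second part. That part has relative mass at most $2/R.$ By (a), the average of $F$ does not change.

(3) We split the entry $a$ into the values $\al_{j+1}$ and $s_{j-1},$ and set aside the second part. That part has relative mass at most $2/(R-1).$ By (b), the average of $F$ does not change.

The total mass set aside is $O(N/R).$ The average of $F$ changes only in the splittings (1), and the entries $c,d$ stay in a finite set that does not depend on $R.$ So as $R\to\infty,$ the right-hand side of (\ref{lamtest}) tends to
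\[
\E V(c_N,d_N)+\sum_{j=1}^Nm_j\,\E[\Delta c_j\Delta d_j].
\]
Taking the infimum over the martingales and multipliers finishes the proof.
\end{proof}

Theorem \ref{bellman} follows from Propositions \ref{candidateprop}, \ref{lowerbound} and \ref{upperbound}.

\section{\bf Proving the main result}\label{sectionmain}

\begin{proof}[Proof of Theorem \ref{mainresult}]
By (\ref{key}) and (\ref{firststep}),
\[
\av{b\,\partial_1w_\kappa}=\Big\langle(d-\bar d)\Big(\tau\Delta c_0+\sum_{j=1}^Nm_j\Delta c_j\Big)\Big\rangle.
\]
The second factor is a transform of the martingale $(c_j-\bar c)_{j\geq-1}$ by multipliers in $[\tau-1,\tau+1].$ So its $L^p$ norm is at most $C_{p,\tau}\|c-\bar c\|_p.$ H\"older's inequality and Proposition \ref{reduction} now give (\ref{mainineq}).

Suppose that (\ref{mainineq}) holds with a constant $C>0$ in place of $C_{p,\tau}.$ Let $V(c,d)=C(|c|^p/p+|d|^q/q).$ Then $\B(0)\geq0$ by Young's inequality, so $B(0)\geq0$ by Proposition \ref{upperbound}.

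Take a finite martingale $(f_j)$ with $f_0=0$ and $\|f_N\|_p=1,$ and let $g=\sum(\e_j+\tau)\Delta f_j.$ Choose $h$ with $\|h\|_q=1$ and $\E[gh]=-\|g\|_p,$ and let $(h_j)$ be the martingale of its conditional expectations. Let $\rho$ be an independent random sign. Consider the martingale that starts at $(0,0),$ moves to $\rho(f_0,h_0),$ and then follows $\rho(f_j,h_j).$ Its first step has no covariance, since $f_0=0.$ Using it in (\ref{defB}), we get
\[
0\leq B(0)\leq C+\sum_{j=1}^N(\e_j+\tau)\E[\Delta f_j\Delta h_j]=C-\|g\|_p.
\]
Therefore $C\geq C_{p,\tau}.$
\end{proof}

\begin{remark}
Suppose that $F$ lies above a function $m\,ab+\mbox{affine}$ that touches it at $(\bar a,\bar b),$ with $|m|\leq1.$ Then the fact that the determinant is a null Lagrangian already gives (\ref{mainineq}) with the constant $1.$ Since $p^*-1>1$ for $p\neq2,$ the theorem cannot be obtained in this way.
\end{remark}

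Proposition \ref{lowerbound} can be restated as a positive result on Morrey's problem.

\begin{cor}\label{qc}
Let $F\in\K$ satisfy $|F_{ab}-\tau|\leq1$ on $\R^2,$ and let $\Psi$ be admissible. Then
\[
W(X)=F(X_{11},X_{22})+\Psi(X_{12},X_{21})
\]
is quasiconvex on $\R^{2\times2}.$ Conversely, if $W$ is rank-one convex for every such $F,$ then $\Psi$ is admissible.
\end{cor}

\begin{proof}
Only the converse is new. Take $F=m\,ab$ with $m=\tau\pm1.$ Then $W-m\det=\Psi+m\,cd$ is rank-one convex. Every direction in the $(c,d)$-plane is the off-diagonal part of a rank-one matrix, so this function is convex.
\end{proof}

Next we return to singular integrals. Let $T$ be the operator on $\T^2$ with multiplier $(\xi_1^2-\xi_2^2)/|\xi|^2,$ which is $R_1^2-R_2^2$ up to sign. Following \cite{BJV}, we call $U(x,y)$ {\em zigzag-biconcave} if it is concave along all lines of slope $\pm1.$ The method of \cite{NV} and \cite{GMS} represents $Tf$ as a conditional expectation of a martingale transform, so it transfers inequalities that are convex in $y.$ The following estimate does not ask for convexity in $y.$

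\begin{cor}\label{riesz}
Let $U\in C^2(\R^2)$ be zigzag-biconcave. Suppose that $U_{yy}-U_{xx}$ is non-negative, and that it is non-increasing in one of the four directions $(\pm1,\pm1).$ Then for every smooth $f$ on $\T^2$ with $\av{f}=0,$ and all $x,y\in\R,$
\[
\av{U(x+f,y+Tf)}\leq U(x,y).
\]
\end{cor}

\begin{proof}
Put $F(a,b)=-U(x+a+b,\,y+a-b).$ Then $F$ is separately convex and $F_{ab}=U_{yy}-U_{xx}\geq0.$ Let $\phi$ be periodic with $\Delta\phi=f,$ and let $(u,v)=\nabla\phi.$ Then $a+b=f,$ $a-b=Tf$ and $c=d.$ The symmetries noted after Theorem \ref{mainresult} preserve the relation $c=d,$ so we may assume that $F\in\K.$ Now (\ref{key}) reads
\[
\av{b\,\partial_1w_\kappa}=\sum_{j=1}^Nm_j\av{(\Delta c_j)^2}\geq0,
\]
and Proposition \ref{reduction} gives $\av{F(a,b)}\geq F(0,0).$
\end{proof}

Finally, the main result holds in every dimension, as a nonlinear div--curl inequality with a constant that does not depend on the dimension. We use Burkholder's theorem, \cite{Bu2}, that a transform of a Hilbert-valued martingale by multipliers in $[-1,1]$ increases the $L^p$ norm by a factor of at most $p^*-1.$

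\begin{theorem}\label{divcurl}
Let $n\geq2,$ let $u$ be a test function on $\R^n,$ and let $J=(J_1,J')$ be a bounded, divergence-free vector field on $\T^n.$ Write $\nabla u=(\partial_1u,\nabla'u).$ If $F\in\K$ and $|F_{ab}(t,\av{J_1})|\leq1$ for all $t,$ then
\[
\av{F(\partial_1u,J_1)}\geq F(\av{\partial_1u},\av{J_1})-(p^*-1)\|\nabla'u\|_p\|J'\|_q,
\]
where $p^*-1$ is the best possible constant.
\end{theorem}

\begin{proof}
Apply Proposition \ref{reduction} with $b=J_1.$ Since $J$ is divergence-free and $w_\kappa$ is periodic,
\[
\av{J_1\partial_1w_\kappa}=-\av{J'\cdot\nabla'w_\kappa}.
\]
By Proposition \ref{gradientmartingale}, $\nabla'w_\kappa$ is a transform of the $\R^{n-1}$-valued martingale $\E(\nabla'u|\F_{t_j})$ by multipliers in $[-1,1].$ So $\|\nabla'w_\kappa\|_p\leq(p^*-1)\|\nabla'u\|_p,$ and the inequality follows.

For sharpness, take $u$ and $v$ depending on $x_1,x_2$ only, and let $J=(\partial_2v,-\partial_1v,0,\dots,0).$ The proof of sharpness in Theorem \ref{mainresult} used only test functions with $\bar c=\bar d=0,$ so it applies here.
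\end{proof}

\section{Addendum}\label{addendum}

Let us indicate how much of the monotonicity assumption is needed, and what remains open.

In Proposition \ref{reduction} the assumption serves only to make $F(t,b)+F_a(t,b)(a-t)$ convex in $b$ when $a\leq t$ and $t\geq\bar a.$ This expression is affine in $a.$ So if the test function satisfies $\partial_1u\geq a_{\min},$ then all of our inequalities hold for any separately convex $F\in C^3$ with
\[
(t-a_{\min})F_{abb}(t,b)\leq F_{bb}(t,b)\qquad\mbox{for all }t\geq\bar a,\ b\in\R.
\]
Some assumption of this kind is built into the method. The martingale $\partial_1u_t$ rises slowly and then falls by a single jump of arbitrary size. Thus the function of Lemma \ref{tangent} has to lie below $F$ on a whole half-plane. A general separately convex function provides such a minorant, at best, near the line $a=t.$

Now let $F$ be any separately convex $C^2$ function with $|F_{ab}|\leq1$ on $\R^2,$ and put
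\[
W(X)=F(X_{11},X_{22})+\tfrac12(X_{12}^2+X_{21}^2).
\]
A rank-one matrix $H$ has $H_{11}H_{22}=H_{12}H_{21}.$ So the second derivative of $W$ in the direction $H$ is at least $H_{12}^2+H_{21}^2-2|H_{12}H_{21}|\geq0,$ and $W$ is rank-one convex. By Corollary \ref{qc}, $W$ is quasiconvex whenever $F_{ab}$ is monotone in one of its variables. We do not know whether this is true for every such $F.$ A single exception would solve Morrey's problem in the negative.

\end{document}
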